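# A short proof of Tokushige's criterion for stars to be the largest cross-intersecting families

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tokushige determined when two stars maximize the product $\mu_\alpha(\mathcal A)\mu_\beta(\mathcal B)$ of biased measures of cross-intersecting families, for $\beta>1/2$. We give a short elementary proof by induction on the ground set. It uses no external theorem, no asymptotics and no numerical verification, and it also shows that stars are the only extremal families. Combined with the Kruskal–Katona theorem, the same idea proves the criterion for uniform families for every $n$. Both additions were conjectured by Tokushige.

## 1. Introduction

Families $\mathcal A,\mathcal B\subseteq 2^{[n]}$ are *cross-intersecting* if $A\cap B\ne\emptyset$ for all $A\in\mathcal A$ and $B\in\mathcal B$. For $0<p<1$, put
$$\mu_p(\mathcal F)=\sum_{F\in\mathcal F}p^{|F|}(1-p)^{n-|F|}.$$
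The *star* $\mathcal S_i=\{F\subseteq[n]:i\in F\}$ has measure $p$. Its natural competitors are the cross-intersecting pairs
$$\mathcal A_j=\mathcal S_1\cup\{A:\{2,\dots,j+2\}\subseteq A\},\qquad
\mathcal B_j=\{B\in\mathcal S_1:B\cap\{2,\dots,j+2\}\neq\emptyset\},$$
defined for $j\ge0$ and $n\ge j+2$. The product $\mu_\alpha(\mathcal A_j)\mu_\beta(\mathcal B_j)$ is the left side of (1) below.

**Theorem 1.** *Let $\alpha>0$, $\beta>1/2$ and $\alpha+\beta<1$. Suppose that*
$$\bigl(\alpha+(1-\alpha)\alpha^{j+1}\bigr)\,\beta\bigl(1-(1-\beta)^{j+1}\bigr)<\alpha\beta\qquad\text{for all } j\ge0. \tag{1}$$
*Then for every $n\ge1$, all cross-intersecting $\mathcal A,\mathcal B\subseteq2^{[n]}$ satisfy*
$$\mu_\alpha(\mathcal A)\mu_\beta(\mathcal B)\le\alpha\beta.$$
*Equality holds if and only if $\mathcal A=\mathcal B=\mathcal S_i$ for some $i$.*

The inequality is the main theorem of Tokushige [12, Theorem 1]. The uniqueness statement is his Conjecture 2.

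### Previous results

For families of $k$-sets and $l$-sets with $k,l\le n/2$, stars maximize $|\mathcal A||\mathcal B|$ by results of Pyber [8] and Matsumoto and Tokushige [6]. Other proofs appear in [1, 9]. The biased case $\alpha,\beta\le1/2$ is treated in [11, 10]. It was recently generalized by Chang, Liu and Liu [2] and by Wu and Feng [13], whose product theorems for two families still require biases at most $1/2$.

For $\beta>1/2$, the only proof I know is the original one [12]. It first proves the uniform analogue for large $n$ (Corollary 3 below). After applying Lovász's form of the Kruskal–Katona theorem, it divides the possible sizes of $\mathcal A$ into four ranges, with further subcases. It then bounds three families of polynomials through logarithmic inequalities, several of which are checked by direct computation. The biased theorem follows by a limit argument.

### What is new

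Section 2 is a complete proof of Theorem 1 from first principles. The key observation is that the required inequality is *linear in suitable reciprocal coordinates*. A direct induction gives a bound that is piecewise linear in the same coordinates, with corners exactly at the pairs $(\mathcal A_j,\mathcal B_j)$. So it suffices to check the corners, and that check is hypothesis (1).

Section 3, which is not needed for Theorem 1, applies this observation to uniform families. Write $\mathcal F^{(k)}=\mathcal F\cap\binom{[n]}k$.

**Theorem 2.** *Let $k,l\ge1$ and $k+l<n<2l$. Suppose that*
$$|\mathcal A_j^{(k)}|\,|\mathcal B_j^{(l)}|<\binom{n-1}{k-1}\binom{n-1}{l-1}\qquad\text{for }0\le j<k.$$
*Then all cross-intersecting $\mathcal A\subseteq\binom{[n]}k$ and $\mathcal B\subseteq\binom{[n]}l$ satisfy $|\mathcal A||\mathcal B|\le\binom{n-1}{k-1}\binom{n-1}{l-1}$. Equality holds if and only if $(\mathcal A,\mathcal B)=(\mathcal S_i^{(k)},\mathcal S_i^{(l)})$ for some $i$.*

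This is Conjecture 1 of [12], read with that paper's convention $k<l$ and with $j$ restricted to $j<k$. For larger $j$ the family $\mathcal A_j^{(k)}$ is a star, and eventually so is $\mathcal B_j^{(l)}$, so strict inequality cannot be required for all $j$. We also recover the uniform theorem of [12].

**Corollary 3** ([12, Theorem 2]). *If $\alpha,\beta$ satisfy the hypotheses of Theorem 1, then the conclusion of Theorem 2 holds for $k=\lfloor\alpha n\rfloor$, $l=\lfloor\beta n\rfloor$ and all sufficiently large $n$.*

### Sources of ideas

The function $\psi$ below is classical. The bound $\mu_q\ge\psi(\mu_p)$ for increasing families is the integrated form of an inequality of Moore and Shannon [7], and it is also used in [13]. Induction through a two-point inequality is a standard method; see [2] for a recent use with piecewise power functions. The self-similar form of Proposition 6 is suggested by the lexicographic families in the biased Kruskal–Katona theorem of Ellis, Keller and Lifshitz [3]. None of these results is assumed.

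## 2. Proof of Theorem 1

Fix $0<p<q<1$, and write $\bar p=1-p$ and $\bar q=1-q$.

### 2.1. Two functions

Put
$$\rho=\frac{p\bar q}{\bar pq}\in(0,1),\qquad
\psi(x)=\psi_{p,q}(x)=\frac{x}{\rho+(1-\rho)x}\quad(0\le x\le1).$$
The function $\psi$ is increasing and concave, with
$$\psi(0)=0,\qquad\psi(p)=q,\qquad\psi(1)=1,\qquad\psi'(1)=\rho.$$
Its reciprocal $1/\psi(x)=1+\rho(1/x-1)$ is an affine function of $1/x$.

**Lemma 4.** *If $0\le a\le b\le1$, then*
$$\psi(\bar pa+pb)\le\bar q\,\psi(a)+q\,\psi(b),$$
*with equality only if $a=b$ or $(a,b)=(0,1)$.*

*Proof.* Let $D=\rho+(1-\rho)a$ and $E=\rho+(1-\rho)b$, so that $\rho\le D\le E\le1$. Since $(1-\rho)\psi(x)=1-\rho/(\rho+(1-\rho)x)$, the claim is equivalent to $\bar q/D+q/E\le1/(\bar pD+pE)$. Now
$$1-(\bar pD+pE)\Bigl(\frac{\bar q}D+\frac qE\Bigr)=\frac{\bar pq\,(E-D)(D-\rho E)}{DE}\ge0.$$
Equality requires $D=E$ or $(D,E)=(\rho,1)$. ∎

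Define $\varphi$ on $[0,\infty)$ by joining scaled copies of the arc of $\psi$ over $[p,1]$:
$$\varphi(0)=0,\qquad \varphi(p^ts)=q^t\psi(s)\quad(t\in\mathbb Z,\ p\le s\le1).$$
The pieces agree at their endpoints, $\varphi$ is continuous, and $\varphi(px)=q\varphi(x)$. Lemma 4 with $a=0$ gives $\psi(pb)\le q\psi(b)$. Iterating this, we get
$$\psi\le\varphi\quad\text{on }[0,1]. \tag{2}$$

**Lemma 5.**

(i) *If $0\le a\le b$, then $\varphi(\bar pa+pb)\le\bar q\,\varphi(a)+q\,\varphi(b)$.*

(ii) *If $a,b\in[0,1]$ and $a+b\ge1$, then $\varphi(a+b-1)\le\varphi(a)+\varphi(b)-1$.*

*Proof.* (i) Let $x=\bar pa+pb$; the case $x=0$ is trivial. Multiplying $a$ and $b$ by $p^t$ multiplies both sides by $q^t$, so we may assume $p\le x\le1$. Then $\varphi(x)=\psi(x)$, $a\le1$ and $pb\le1$.

If $b\le1$, apply Lemma 4 and (2). If $b>1$, then concavity and Lemma 4 give
$$\psi(\bar pa+pb)-\psi(pb)\le\psi(\bar pa+p)-\psi(p)\le\bar q\,\psi(a).$$
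By (2), $\varphi(x)\le\bar q\varphi(a)+\varphi(pb)=\bar q\varphi(a)+q\varphi(b)$.

(ii) We first show that $R(x)=(1-\varphi(x))/(1-x)$ is nonincreasing on $[0,1)$. On each interval $(p^{t+1},p^t)$ with $t\ge0$,
$$R'(x)=\frac{1-T(x)}{(1-x)^2},\qquad\text{where } T(x)=\varphi(x)+(1-x)\varphi'(x).$$
Since $T'=(1-x)\varphi''\le0$ there, $T$ is at least its limit at the right endpoint. By (2), this limit is
$$q^t+(1-p^t)\rho\,\frac{q^t}{p^t}=\frac{\varphi(p^t)}{\psi(p^t)}\ge1.$$
So $R'\le0$ on each interval, and by continuity $R$ is nonincreasing.

Now let $c=a+b-1$; the case $c=1$ is trivial. Since $a,b\ge c$,
$$(1-\varphi(a))+(1-\varphi(b))\le(1-a)R(c)+(1-b)R(c)=1-\varphi(c).\qquad∎$$

### 2.2. The induction

An *up-set* is a family closed under taking supersets.

**Proposition 6.** *Let $\mathcal U\subseteq2^{[n]}$ be an up-set, and put $x=\mu_p(\mathcal U)$ and $y=\mu_q(\mathcal U)$.*

(a) *We have $y\ge\varphi(x)$.*

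(b) *If $x=p+\bar pu$ with $u\ge0$, then $y\ge q+\bar q\,\varphi(u)$.*

(c) *If $(x,y)=(p,q)$, then $\mathcal U$ is a star.*

*Proof.* We use induction on $n$. For $n=0$, the pair $(x,y)$ is $(0,0)$ or $(1,1)$, and all three statements hold. For $n\ge1$, consider the up-sets
$$\mathcal U_0=\{F\subseteq[n-1]:F\in\mathcal U\}\ \subseteq\ \mathcal U_1=\{F\subseteq[n-1]:F\cup\{n\}\in\mathcal U\}.$$
Let $x_e=\mu_p(\mathcal U_e)$ and $y_e=\mu_q(\mathcal U_e)$, measured in $2^{[n-1]}$. Then
$$x=\bar px_0+px_1,\qquad y=\bar qy_0+qy_1,\qquad x_0\le x\le x_1.$$

(a) By induction and Lemma 5(i), $y\ge\bar q\varphi(x_0)+q\varphi(x_1)\ge\varphi(x)$.

(b) Since $x_1\ge x\ge p$, we can write $x_1=p+\bar pb$ with $0\le b\le1$. By induction, $y_1\ge q+\bar q\varphi(b)$.

If $x_0\ge p$, write $x_0=p+\bar pa$. Then $0\le a\le b$, $u=\bar pa+pb$, and $y_0\ge q+\bar q\varphi(a)$ by induction. Lemma 5(i) gives
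$$y\ge q+\bar q\bigl(\bar q\varphi(a)+q\varphi(b)\bigr)\ge q+\bar q\varphi(u).$$

If $x_0<p$, write $x_0=pa$. Then $u=p(a+b-1)$, so $a+b\ge1$. Also $y_0\ge q\varphi(a)$ by (a). Lemma 5(ii) gives
$$y\ge q+\bar qq\bigl(\varphi(a)+\varphi(b)-1\bigr)\ge q+\bar qq\,\varphi(a+b-1)=q+\bar q\varphi(u).$$

(c) By (a), (2) and Lemma 4,
$$q=y\ge\bar q\psi(x_0)+q\psi(x_1)\ge\psi(p)=q.$$
So equality holds in Lemma 4. If $(x_0,x_1)=(0,1)$, then $\mathcal U=\mathcal S_n$. If $x_0=x_1$, then $\mathcal U_0=\mathcal U_1$. This family has measures $(p,q)$, so it is a star by induction, and hence so is $\mathcal U$. ∎

### 2.3. Conclusion

Take $p=\alpha$ and $q=1-\beta$, so that $0<p<q<1/2$. Let $\mathcal U$ be the up-set generated by $\mathcal A$, and put $x=\mu_p(\mathcal U)$ and $y=\mu_q(\mathcal U)$. No member of $\mathcal B$ has its complement in $\mathcal U$, so
$$\mu_\alpha(\mathcal A)\le x,\qquad\mu_\beta(\mathcal B)\le1-y.$$
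It therefore suffices to prove $x(1-y)\le p\bar q$.

**Case 1: $x=ps$ with $0\le s\le1$.** Proposition 6(a), (2) and concavity give $y\ge\psi(ps)\ge qs$. Since $q<1/2$, the function $s(1-qs)$ is strictly increasing on $[0,1]$. Hence
$$x(1-y)\le ps(1-qs)\le p\bar q, \tag{3}$$
and equality throughout forces $(x,y)=(p,q)$.

**Case 2: $x=p+\bar pu$ with $0<u\le1$.** By Proposition 6(b),
$$x(1-y)\le\bar q\,(p+\bar pu)\bigl(1-\varphi(u)\bigr).$$
For any $u,v>0$, rearranging gives
$$(p+\bar pu)(1-v)<p\quad\Longleftrightarrow\quad\frac1v<1+\frac p{\bar p}\cdot\frac1u. \tag{4}$$
These inequalities hold at $(u,v)=(p^t,q^t)$ for every integer $t\ge0$. For $t=0$ this is trivial, and for $t=j+1$ it is hypothesis (1).

On each interval $[p^{t+1},p^t]$, the function $1/\varphi(u)$ is affine in $1/u$. With $v=\varphi(u)$, the right-hand inequality in (4) holds at both endpoints, so it holds on the whole interval. These intervals cover $(0,1]$, and therefore $x(1-y)<p\bar q$.

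This proves the inequality in Theorem 1. If equality holds, we are in Case 1 with $(x,y)=(p,q)$, so $\mathcal U=\mathcal S_i$ for some $i$ by Proposition 6(c). Then $\mathcal A\subseteq\mathcal S_i$. Also $\mathcal B\subseteq\mathcal S_i$, because complements of members of $\mathcal B$ lie outside $\mathcal U$. Every set has positive measure, so $\mathcal A=\mathcal B=\mathcal S_i$. Conversely, this pair attains $\alpha\beta$. ∎

*Remark.* The same argument works with $\le$ in place of $<$ in (1) and (4), apart from uniqueness. So in the stated range of $\alpha,\beta$, the bound $\alpha\beta$ holds for all $n$ if and only if no pair $(\mathcal A_j,\mathcal B_j)$ exceeds it.

## 3. Uniform families

For a family $\mathcal F$ on a given ground set, let $d_k(\mathcal F)$ be the proportion of the $k$-subsets of that ground set that belong to $\mathcal F$. In the *lexicographic order*, $A$ precedes $A'$ if $\min(A\triangle A')\in A$. We use one external result.

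**Kruskal–Katona theorem** [4, 5]. *Let $k\le m\le n$. Among all families of a given number of $k$-subsets of $[n]$, the lexicographic initial segment minimizes the number of $m$-subsets of $[n]$ that contain a member of the family.*

The next inequality is a form of the known eigenvalue bound for cross-intersecting families (compare [1, 9]). We derive it from Lemma 4, using the same induction scheme as [2].

**Lemma 7.** *Let $0<k<m<n$, $p=k/n$ and $q=m/n$. Let $\mathcal U\subseteq2^{[n]}$ be an up-set, and put $x=d_k(\mathcal U)$ and $y=d_m(\mathcal U)$. Then $y\ge\psi_{p,q}(x)$. If $0<x<1$ and equality holds, then $\mathcal U^{(k)}=\mathcal S_i^{(k)}$ for some $i$.*

*Proof.* We use induction on $n$, and write $\psi=\psi_{p,q}$. By averaging, some element lies in at least $p|\mathcal U^{(k)}|$ members of $\mathcal U^{(k)}$. Relabel it as $n$. Define $\mathcal U_0,\mathcal U_1$ as before, and put
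$$x_e=d_{k-e}(\mathcal U_e),\qquad y_e=d_{m-e}(\mathcal U_e)\qquad(e=0,1).$$
Then $x=\bar px_0+px_1$ and $y=\bar qy_0+qy_1$, and our choice of element gives $x_0\le x\le x_1$.

The constant $\rho=\frac{k(n-m)}{m(n-k)}$ strictly decreases when $(n,k,m)$ is replaced by $(n-1,k-e,m-e)$. Decreasing $\rho$ strictly increases $\psi$ on $(0,1)$. So induction gives
$$y_e\ge\psi(x_e),\qquad\text{strictly if }0<x_e<1.$$
The induction hypothesis does not cover $e=0$ with $m=n-1$, or $e=1$ with $k=1$. In these cases the displayed statement is immediate, because $x_e>0$ implies $y_e=1$. This also starts the induction at $n=3$.

Lemma 4 now gives $y\ge\psi(x)$. If equality holds and $0<x<1$, the strictness above excludes $x_0=x_1$. Hence $(x_0,x_1)=(0,1)$, which means $\mathcal U^{(k)}=\mathcal S_n^{(k)}$. ∎

*Proof of Theorem 2.* Put $m=n-l$, $p=k/n$ and $q=m/n$, so that $p<q<1/2$. Let $\mathcal U$ be the up-set generated by $\mathcal A$, and put $x=d_k(\mathcal U)=d_k(\mathcal A)$ and $y=d_m(\mathcal U)$. Taking complements gives $d_l(\mathcal B)\le1-y$. Again it suffices to prove $x(1-y)\le p\bar q$.

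If $x=ps\le p$, then Lemma 7 gives $y\ge\psi(ps)\ge qs$, and (3) applies. Equality in the theorem then forces $(x,y)=(p,q)$, so $\mathcal A=\mathcal S_i^{(k)}$ by Lemma 7. Since $k+l<n$, this implies $\mathcal B\subseteq\mathcal S_i^{(l)}$, and comparing sizes gives $\mathcal B=\mathcal S_i^{(l)}$.

It remains to show that $x(1-y)<p\bar q$ when $x>p$. For $0\le t\le k$, let $I_t=\{2,\dots,t+1\}$. The proportions of $k$-subsets and of $m$-subsets of $\{2,\dots,n\}$ that contain $I_t$ are
$$u_t=\prod_{i=0}^{t-1}\frac{k-i}{n-1-i},\qquad v_t=\prod_{i=0}^{t-1}\frac{m-i}{n-1-i}.$$
We have $d_k(\mathcal A_j)=p+\bar pu_{j+1}$ and $d_l(\mathcal B_j)=\bar q(1-v_{j+1})$. So the hypothesis says that the inequalities (4) hold at $(u_t,v_t)$ for $1\le t\le k$. They hold trivially for $t=0$.

By the Kruskal–Katona theorem, replacing $\mathcal A$ by the lexicographic initial segment of the same size preserves $x$ and does not increase $y$. After this replacement, $\mathcal A\supsetneq\mathcal S_1^{(k)}$. Thus
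$$x=p+\bar pu,\qquad y=q+\bar qv,$$
where $u$ and $v$ are the densities of $\mathcal U$ among the $k$-subsets and the $m$-subsets of $\{2,\dots,n\}$. Since $u_k$ is the density of a single set and $u_0=1$, we have $u_{t+1}\le u\le u_t$ for some $0\le t<k$.

Among the $k$-subsets of $\{2,\dots,n\}$, those containing $I_t$ come first in lexicographic order. Hence every member of $\mathcal U$ avoiding $1$ contains $I_t$. It follows that the up-set
$$\{F\subseteq\{t+2,\dots,n\}:F\cup I_t\in\mathcal U\}$$
has densities $u/u_t$ and $v/v_t$ on levels $k-t$ and $m-t$. As $0<k-t<m-t<n-1-t$, Lemma 7 applies to it, with parameters $p'=u_{t+1}/u_t$ and $q'=v_{t+1}/v_t$. It gives
$$v\ge f(u),\qquad\text{where } f(z)=v_t\,\psi_{p',q'}(z/u_t).$$
Now $f(u_t)=v_t$, $f(u_{t+1})=v_{t+1}$, and $1/f(z)$ is affine in $1/z$. The inequalities (4) hold at both endpoints, so they hold at $(u,f(u))$. Therefore
$$x(1-y)\le\bar q\,(p+\bar pu)\bigl(1-f(u)\bigr)<p\bar q.\qquad∎$$

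*Proof of Corollary 3.* For large $n$ we have $k\ge1$ and $k+l<n<2l$. In the notation above, (4) turns the hypothesis of Theorem 2 into
$$\frac{u_t}{v_t}-u_t<\frac{k}{n-k}\qquad(1\le t\le k). \tag{5}$$
Here $u_t/v_t\le(k/m)^t$ and $k/m\to\alpha/(1-\beta)<1$, while $k/(n-k)\to\alpha/(1-\alpha)>0$. So there is a constant $t_0$ such that, for all large $n$, (5) holds whenever $t_0<t\le k$.

For each of the finitely many $t\le t_0$, we have $(u_t,v_t)\to(\alpha^t,(1-\beta)^t)$. The strict inequality (1) with $j=t-1$ then gives (5) for large $n$. ∎
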